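\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\me}{\mathrm{m_e}}
\newcommand{\mz}{\mathrm{m_Z}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\Ran}{\mathrm{Ran}\,}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{hypo}[prop]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\begin{document}

\title{Absolute Continuity near Thresholds for the Weak Decay of the $Z^0$ Boson: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbaroux, Faupin and Guillot studied a cutoff Hamiltonian for the decay of the $Z^0$ boson into electron--positron pairs. They showed that, at small coupling, its spectrum consists of a simple eigenvalue and a half-line, and that the half-line is purely absolutely continuous below the boson mass. We give a short proof of these results, in which Duhamel's formula and Hardy's inequality replace Mourre theory. The proof needs only one derivative of the kernels, and it reaches energies within $O(g^2)$ of the boson mass, where $g$ is the coupling constant.
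\end{abstract}

\section{Introduction}

This paper is about the Hamiltonian $H=H_0+gH_I$ introduced by Barbaroux, Faupin and Guillot \cite{BFG} for the decay of a $Z^0$ boson, of mass $\mz$, into an electron and a positron, of mass $\me<\mz$. Related models of the weak interaction are treated in \cite{BG,ABFG,BFG2,AF}. In all these works, absolute continuity of the spectrum is obtained from a positive commutator estimate.

The difficulty is that the multiples of $\me$ are thresholds of $H_0$. To cross them, the authors of \cite{BFG} use Mourre theory for a conjugate operator that is not self-adjoint \cite{HuSp,GGM}. They check the required $\mathrm{C}^{1,1}$ regularity by real interpolation, and they locate the essential spectrum separately, with a partition of unity in Fock space.

We prove their main theorem without these tools. Let $E=\inf\spec(H)$. Consider a state of energy at most $\mz$ whose spectral measure has no absolutely continuous part in $[E+\me,\infty)$. We show that it contains only $O(g^2)$ fermions on average. If it is also orthogonal to the vacuum, it must contain about one boson or more, so its energy is at least $\mz-O(g^2)$. Below that energy, such states therefore span a space of dimension at most one. This single fact gives the ground state, its simplicity, the spectral gap and the absence of singular spectrum. The thresholds need no separate treatment.

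The model is recalled in Section \ref{sec:model}. Section \ref{sec:results} states the results and compares them with earlier work.

\section{Description of the model}\label{sec:model}

\subsection{The Fock space of electrons, positrons and $Z^0$ bosons}

Let $\Gamma$ be the set of triples $\gamma=(j,m,\kappa)$ with $j\in\{\frac12,\frac32,\dots\}$, $m\in\{-j,\dots,j\}$ and $\kappa=\pm(j+\frac12)$. A fermion is labeled by $\xi=(p,\gamma)\in\Sigma:=\R_+\times\Gamma$, and a boson by $\xi_3=(k,\lambda)\in\Sigma_3:=\R^3\times\{-1,0,1\}$. Integrals over these sets include the sums over the discrete variables. The one-particle energies are
\[
\omega(p)=(p^2+\me^2)^{1/2},\qquad \omega_3(k)=(|k|^2+\mz^2)^{1/2}.
\]
With $\gh:=L^2(\Sigma)$, the Hilbert space of the model is
\[
\cH:=\gF_a(\gh)\otimes\gF_a(\gh)\otimes\gF_s(L^2(\Sigma_3)),
\]
where $\gF_a$ and $\gF_s$ denote the antisymmetric and symmetric Fock spaces. Its vacuum is $\Omega$. Scalar products are linear in the second variable.

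The annihilation operators are $b_+$ for electrons, $b_-$ for positrons and $a$ for bosons. We write $b_\pm(u)=\int\overline{u(\xi)}\,b_\pm(\xi)\,\dd\xi$, and likewise for $a$. The $b_\pm$ satisfy the canonical anticommutation relations, the two species anticommuting with each other. In particular $\|b_\pm(u)\|=\|u\|$. The number operators are $N_+$, $N_-$, $N_Z$, and $N:=N_++N_-+N_Z$.

\subsection{The Hamiltonian}

The free Hamiltonian is
\[
H_0=\sum_\pm\int\omega(p)\,b_\pm^*(\xi)b_\pm(\xi)\,\dd\xi+\int\omega_3(k)\,a^*(\xi_3)a(\xi_3)\,\dd\xi_3 .
\]
It commutes with the number operators, and $H_0\ge\me N$, $H_0\ge\mz N_Z$. The interaction is
\begin{equation}\label{eq:HI}
H_I=\int b_+^*(\xi_1)b_-^*(\xi_2)\big(F^{(1)}a(\xi_3)+F^{(2)}a^*(\xi_3)\big)\,\dd\xi_1\dd\xi_2\dd\xi_3+\mathrm{h.c.}
\end{equation}
The kernels are functions of $(\xi_1,\xi_2,\xi_3)$ of the form $F^{(\alpha)}=h^{(\alpha)}G^{(\alpha)}$, where $G^{(\alpha)}$ is a cutoff and
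\begin{equation}\label{eq:h}
h^{(\alpha)}(\xi_1,\xi_2,\xi_3)=\int_{\R^3}\psi_+(\xi_1,x)^\dagger\,M^{(\alpha)}(\xi_3,x)\,\widetilde\psi_-(\xi_2,x)\,\dd x .
\end{equation}
Here $\psi_\pm$ are the spherical waves of the free Dirac operator, recalled in Appendix \ref{app}, and $\widetilde\psi_-((p,j,m,\kappa),x)=\psi_-((p,j,-m,-\kappa),x)$. Moreover
\[
M^{(1)}(\xi_3,x)=f(|x|)\,\gamma^0\gamma^\mu(g_V'-\gamma_5)\,\frac{\epsilon_\mu(\xi_3)\,e^{ik\cdot x}}{\sqrt{2\omega_3(k)}},
\]
with $f\in \mathrm{C}_0^\infty([0,\infty))$, Dirac matrices $\gamma^\mu,\gamma_5$, a real constant $g_V'$ and polarization vectors $\epsilon_\mu$. In $M^{(2)}$, the factor $\epsilon_\mu e^{ik\cdot x}$ is replaced by its complex conjugate. We only use that the matrices $M^{(\alpha)}$ vanish for $|x|$ larger than some $R$ and are bounded when $k$ stays in a bounded set.

The total Hamiltonian is $H:=H_0+gH_I$, with $g\in\R$.

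\section{Main results}\label{sec:results}

\begin{hypo}\label{hyp}
For $\alpha=1,2$, the following conditions hold.
\begin{itemize}
\item[(i)] There is $\Lambda<\infty$ such that $G^{(\alpha)}$ vanishes unless $p_1,p_2,|k|\le\Lambda$.
\item[(ii)] $G^{(\alpha)}$ and its weak derivatives $\partial_{p_1}G^{(\alpha)}$, $\partial_{p_2}G^{(\alpha)}$ in the region $p_1,p_2>0$ belong to $L^2(\Sigma\times\Sigma\times\Sigma_3)$.
\item[(iii)] For $l=1,2$, $G^{(\alpha)}$ vanishes at $p_l=0$ when $|\kappa_l|=1$.
\end{itemize}
\end{hypo}

\begin{rema}
Hypothesis 3.6 of \cite{BFG} asks for $1+\varepsilon$ derivatives in $L^2$ with respect to $(p_1,p_2)$, together with support and infrared conditions that contain (i) and (iii). It implies Hypothesis \ref{hyp} for every $\varepsilon\ge0$. No regularity in $k$ is assumed in either paper.
\end{rema}

\begin{theo}[Self-adjointness]\label{thm:sa}
Under Hypothesis \ref{hyp}, there is $g_0>0$ such that, for $|g|\le g_0$, $H$ is self-adjoint on $\D(H_0)$ and $E:=\inf\spec(H)$ lies in $[-1,0]$.
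\end{theo}

\begin{theo}[Localization of the spectrum]\label{thm:loc}
Under Hypothesis \ref{hyp}, there is $g_1\in(0,g_0]$ such that, for $|g|\le g_1$, $E$ is a simple eigenvalue of $H$ and
\[
\spec(H)=\{E\}\cup[E+\me,\infty).
\]
\end{theo}

\begin{theo}[Absolutely continuous spectrum]\label{thm:ac}
Under Hypothesis \ref{hyp}, there is $c>0$ such that, for $|g|\le g_1$, the spectrum of $H$ in $(E,\,\mz-cg^2)$ is purely absolutely continuous. In particular, for every $\delta>0$, it is purely absolutely continuous in
\[
[E+\me,\;E+\mz-\delta]
\]
whenever $|g|\le g_\delta:=\min\big(g_1,\sqrt{\delta/(2c)}\big)$.
\end{theo}

\begin{rema}
\begin{itemize}
\item[1)] Theorem \ref{thm:ac} contains the main result of \cite{BFG}, Theorem 3.9, where $\varepsilon>0$ is required. Theorem \ref{thm:loc} contains Theorem 3.8 of \cite{BFG}.
\item[2)] Two further results of \cite{BFG} serve there as steps in the proof: a limiting absorption principle (Theorem 5.5), and the location of the essential spectrum for kernels without regularity (Theorem 3.5). We neither use nor reprove them.
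\end{itemize}
\end{rema}

The proofs draw on the method of asymptotic fields, which rests on Cook's argument \cite{Co} and was developed by H{\o}egh-Krohn \cite{HK}; see also \cite{DG}. Lemma \ref{lem:avg} is a weak form of the known fact that asymptotic annihilation operators vanish on the singular subspace. The closest earlier argument that we know is due to Hiroshima \cite{Hi}. He uses this vanishing on \emph{ground states} to bound their particle number, and then bounds their multiplicity by a method of \cite{HS}. Asymptotic fields were also used in \cite{Gu} to locate the absolutely continuous spectrum of a model of muon decay. For the decay of the $W^\pm$ bosons, Alvarez and Faupin \cite{AF} prove that $H-E$ is unitarily equivalent to $H_0$ at small coupling. They use Mourre theory and propagation estimates, and assume regularity in the boson variable too.

The step that we have not found in the literature is Proposition \ref{prop:number}, which extends the number bound from ground states to singular states embedded in the continuum. We pass to a translation representation, as in Lax--Phillips theory \cite{LP}, and estimate outgoing fermions from the future and incoming fermions from the past. The energy variable behind this representation also underlies the conjugate operator of \cite{HuSp,BFG}, and the use of Hardy's inequality at $p=0$ in Lemma \ref{lem:decay} follows \cite{BFG}.

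Section \ref{sec:sa} contains standard Fock space estimates, Section \ref{sec:proofs} the main argument, and Appendix \ref{app} the one property of the Dirac waves that we need. Throughout, Hypothesis \ref{hyp} is assumed, and $C$ denotes constants that depend only on the masses and the kernels.

\section{Self-adjointness and Duhamel's formula}\label{sec:sa}

We work with the electrons. The exchange of $b_+$ and $b_-$ turns \eqref{eq:HI} into an expression of the same form, with kernels $-F^{(\alpha)}(\xi_2,\xi_1,\xi_3)$. Since Lemma \ref{lem:kernel} is symmetric in $\xi_1$ and $\xi_2$, everything below applies equally to the positrons.

\subsection{Self-adjointness}

Let $\gk:=L^2(\Sigma\times\Sigma_3;\C^2)$. For $\phi=(\phi^{(1)},\phi^{(2)})\in\gk$, put
\[
T(\phi):=\int b_-^*(\xi_2)\big(\phi^{(1)}(\xi_2,\xi_3)\,a(\xi_3)+\phi^{(2)}(\xi_2,\xi_3)\,a^*(\xi_3)\big)\,\dd\xi_2\dd\xi_3 .
\]
We have the following instance of the $N_\tau$ estimates \cite{GJ}:
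\begin{equation}\label{eq:T}
\|T(\phi)\Psi\|,\ \|T(\phi)^*\Psi\|\le\sqrt2\,\|\phi\|\,\|(N_Z+1)^{1/2}\Psi\|.
\end{equation}
Indeed, expand $\phi^{(\alpha)}$ in an orthonormal basis of $L^2(\Sigma_3)$. Each of the two terms of $T(\phi)$, or its adjoint, takes the form $X=\sum_n b_-^\#(u_n)a(e_n)$, where $b^\#$ is $b$ or $b^*$, $(e_n)$ is orthonormal and $\sum_n\|u_n\|^2=\|\phi^{(\alpha)}\|^2$. The Cauchy--Schwarz inequality gives $\|X\Psi\|\le\|\phi^{(\alpha)}\|\|N_Z^{1/2}\Psi\|$. Since $X$ lowers $N_Z$ by one, $X^*$ obeys the same bound with $N_Z+1$ in place of $N_Z$.

Set $F(\xi):=(F^{(1)}(\xi,\cdot,\cdot),F^{(2)}(\xi,\cdot,\cdot))$. By Lemma \ref{lem:kernel}, $F\in L^2(\Sigma;\gk)$. Define two operators from $\D(N^{1/2})$ to $L^2(\Sigma;\cH)=\gh\otimes\cH$ by
\[
(B\Psi)(\xi):=b_+(\xi)\Psi,\qquad (V\Psi)(\xi):=T(F(\xi))\Psi .
\]
Then
\begin{equation}\label{eq:BV}
\|B\Psi\|=\|N_+^{1/2}\Psi\|,\qquad\|V\Psi\|\le C\|(N+1)^{1/2}\Psi\|,\qquad H_I=B^*V+V^*B .
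\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sa}]
By \eqref{eq:BV}, the block of $H_I$ from the sector $N=n$ to the sector $N=n'$ has norm at most $C(n+1)$, and it vanishes if $|n-n'|>3$. Hence
\[
\|H_I\Psi\|\le C\|(N+1)\Psi\|\le C'(\|H_0\Psi\|+\|\Psi\|).
\]
Take $g_0=1/(2C')$. The Kato--Rellich theorem \cite[Theorem X.12]{RS} gives self-adjointness and $H\ge-1$. Finally $E\le\langle\Omega,H\Omega\rangle=0$.
\end{proof}

From now on $|g|\le g_0$. The proof above also gives $\|H_0\Psi\|\le2\|H\Psi\|+\|\Psi\|$, so that
\begin{equation}\label{eq:low}
\|(N+1)\Psi\|\le C\|\Psi\|\qquad\text{for }\Psi\in\Ran\one_{(-\infty,\mz]}(H).
\end{equation}

\subsection{Duhamel's formula}

For $u\in\gh$, let $F_u:=\int\overline{u(\xi)}F(\xi)\,\dd\xi\in\gk$. If $u\in\D(\omega)$, then $b_+(u)$ and $b_+^*(u)$ preserve $\D(H_0)$, and on this domain
\begin{equation}\label{eq:comm}
[b_+(u),H]=b_+(\omega u)+gT(F_u),\qquad [H,b_+^*(u)]=b_+^*(\omega u)+gT(F_u)^* .
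\end{equation}
These identities follow from the anticommutation relations on vectors with finitely many particles, and extend to $\D(H_0)$ by the bounds above. Let
\[
K:=\omega\otimes1+1\otimes H\qquad\text{on }\gh\otimes\cH .
\]

\begin{lem}\label{lem:duhamel}
For $\Psi\in\D(H)$ and $t\in\R$,
\begin{equation}\label{eq:duhamel}
B\Psi-e^{itK}Be^{-itH}\Psi=ig\int_0^te^{isK}Ve^{-isH}\Psi\,\dd s .
\end{equation}
\end{lem}

\begin{proof}
Let $u\in\D(\omega)$ and $\Phi\in\D(H)$. Write $u_t=e^{-it\omega}u$, $\Phi_t=e^{-itH}\Phi$ and $\Psi_t=e^{-itH}\Psi$. Then
\[
\langle u\otimes\Phi,e^{itK}B\Psi_t\rangle=\langle\Phi_t,b_+(u_t)\Psi_t\rangle .
\]
By \eqref{eq:comm}, the derivative of this function is
\[
-ig\langle\Phi_t,T(F_{u_t})\Psi_t\rangle=-ig\langle u\otimes\Phi,e^{itK}V\Psi_t\rangle .
\]
Integrate, and use that the vectors $u\otimes\Phi$ span a dense subspace.
\end{proof}

\section{Proofs of Theorems \ref{thm:loc} and \ref{thm:ac}}\label{sec:proofs}

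Subsection \ref{sub:avg} shows that the second term on the left of \eqref{eq:duhamel} averages to zero on singular states. Subsection \ref{sub:transl} introduces the representation in which we bound the right side. The two are combined in Subsection \ref{sub:number}, and the theorems follow in Subsection \ref{sub:main}.

We use Hardy's inequality in two forms \cite[Theorems 327 and 328]{HLP}: for measurable $v\ge0$,
\begin{align}
\int_0^\infty\Big(\frac1p\int_0^pv\Big)^2\dd p&\le4\int_0^\infty v(p)^2\,\dd p,\label{eq:hardy1}\\
\int_0^\infty\Big(\int_\tau^\infty v\Big)^2\dd\tau&\le4\int_0^\infty\tau^2v(\tau)^2\,\dd\tau .\label{eq:hardy2}
\end{align}

\subsection{Time averages}\label{sub:avg}

Call a Borel set $S\subset(-\infty,\mz]$ \emph{thin} if $S\cap[E+\me,\infty)$ has Lebesgue measure zero.

\begin{lem}\label{lem:avg}
If $S$ is thin and $\Psi\in\Ran\one_S(H)$, then
\[
\frac1\theta\int_0^\theta e^{itK}Be^{-itH}\Psi\,\dd t\longrightarrow0\quad\text{weakly, as }\theta\to\pm\infty .
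\]
\end{lem}

\begin{proof}
The spectral measure of $K$ in a vector $u\otimes\Phi$ is the convolution of an absolutely continuous measure on $[\me,\infty)$ with a measure on $[E,\infty)$. It is thus absolutely continuous and carried by $[E+\me,\infty)$. Hence $\one_S(K)=0$.

Let $P=\one_S(H)$. By \eqref{eq:low}, $BP$ is bounded. The operators
\[
Y_\theta:=\frac1\theta\int_0^\theta e^{itK}BPe^{-itH}\,\dd t
\]
are uniformly bounded, and $\|e^{isK}Y_\theta-Y_\theta e^{isH}\|\le2\|BP\|\,|s|/|\theta|$. Any weak limit point $Y$ of $Y_\theta$ as $\theta\to\pm\infty$ therefore satisfies $Y=YP$ and $e^{isK}Y=Ye^{isH}$ for all $s$. An operator that intertwines two unitary groups intertwines their spectral projections, so
\[
Y=Y\one_S(H)=\one_S(K)Y=0 .
\]
Closed balls are compact in the weak operator topology, hence $Y_\theta\to0$ weakly.
\end{proof}

\subsection{The translation representation}\label{sub:transl}

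For a Hilbert space $\mathcal X$ and $u\in L^2(\Sigma;\mathcal X)$, define
\[
\widehat u(\tau,\gamma):=\frac1{\sqrt{2\pi}}\int_0^\infty e^{i\tau\omega(p)}\Big(\frac p{\omega(p)}\Big)^{1/2}u(p,\gamma)\,\dd p,\qquad\tau\in\R .
\]
Since $\dd\omega=(p/\omega)\,\dd p$, this is the Fourier transform of $(\omega/p)^{1/2}u$, regarded as a function of the energy $\omega$ and extended by zero for $\omega<\me$. Thus $u\mapsto\widehat u$ is an isometry into $L^2(\R;\ell^2(\Gamma;\mathcal X))$, and
\begin{equation}\label{eq:shift}
\widehat{e^{is\omega}u}\,(\tau)=\widehat u(\tau+s).
\end{equation}

\begin{lem}\label{lem:decay}
The function $v(\tau):=\|\widehat F(\tau)\|_{\ell^2(\Gamma;\gk)}$ satisfies $\int_\R\tau^2v(\tau)^2\,\dd\tau<\infty$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:kernel}, $F=pQ$, where $Q\in H^1(\R_+;\ell^2(\Gamma;\gk))$ vanishes at $p=0$ and for $p>\Lambda$. So $\widehat F$ is the Fourier transform of $w=(p\omega)^{1/2}Q$. As a function of $\omega$, $w$ is continuous and vanishes at $\omega=\me$. Moreover
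\[
\int_{\me}^\infty\Big\|\frac{\dd w}{\dd\omega}\Big\|^2\dd\omega=\int_0^\Lambda\frac\omega p\,\big\|\partial_p\big((p\omega)^{1/2}Q\big)\big\|^2\dd p\le C\int_0^\Lambda\Big(\|\partial_pQ\|^2+\frac{\|Q\|^2}{p^2}\Big)\dd p ,
\]
which is finite by \eqref{eq:hardy1} applied to $\|\partial_pQ\|$. The extension of $w$ by zero is therefore in $H^1(\R;\ell^2(\Gamma;\gk))$, and Plancherel's theorem gives the claim.
\end{proof}

\subsection{The number estimate}\label{sub:number}

\begin{prop}\label{prop:number}
There is a constant $C$ such that, for all $|g|\le g_0$, all thin sets $S$ and all $\Psi\in\Ran\one_S(H)$,
\[
\|N_+^{1/2}\Psi\|+\|N_-^{1/2}\Psi\|\le C|g|\,\|\Psi\| .
\]
\end{prop}

\begin{proof}
It is enough to treat $N_+$, with $\|\Psi\|=1$. Put $\Psi_s=e^{-isH}\Psi$. Since $\phi\mapsto T(\phi)\Psi_s$ is linear and bounded, \eqref{eq:shift} shows that the transform of $e^{isK}V\Psi_s$ is
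\[
(\tau,\gamma)\mapsto e^{isH}\,T\big(\widehat F(\tau+s,\gamma)\big)\Psi_s .
\]
By \eqref{eq:T}, and by \eqref{eq:low} applied to $\Psi_s$, its norm in $\ell^2(\Gamma;\cH)$ is at most $Cv(\tau+s)$, with $C$ independent of $s$.

For $u\in L^2(\Sigma;\cH)$, let $\Pi_\pm u$ be the restriction of $\widehat u$ to $\{\pm\tau>0\}$. For every $t>0$, Duhamel's formula \eqref{eq:duhamel} and \eqref{eq:hardy2} give
\begin{align*}
\big\|\Pi_+\big(B\Psi-e^{itK}B\Psi_t\big)\big\|^2&\le Cg^2\int_0^\infty\Big(\int_0^\infty v(\tau+s)\,\dd s\Big)^2\dd\tau\\
&\le4Cg^2\int_0^\infty\tau^2v(\tau)^2\,\dd\tau .
\end{align*}
The last integral is finite by Lemma \ref{lem:decay}. So $\Pi_+(B\Psi-e^{itK}B\Psi_t)$ stays in a closed ball of radius $C|g|$ centered at the origin, and so does its average over $t\in[0,\theta]$. By Lemma \ref{lem:avg}, this average converges weakly to $\Pi_+B\Psi$ as $\theta\to\infty$. Hence $\|\Pi_+B\Psi\|\le C|g|$.

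The same argument with $t<0$ and $\tau<0$ gives $\|\Pi_-B\Psi\|\le C|g|$. To conclude, note that
\[
\|N_+^{1/2}\Psi\|^2=\|B\Psi\|^2=\|\Pi_+B\Psi\|^2+\|\Pi_-B\Psi\|^2 .\qedhere
\]
\end{proof}

\subsection{Proofs of the main theorems}\label{sub:main}

\begin{proof}[Proof of Theorems \ref{thm:loc} and \ref{thm:ac}]
We proceed in three steps.

\medskip
\noindent\textbf{Step 1.} \emph{There is $c>0$, independent of $g$, such that $\one_S(H)$ has rank at most one for every thin set $S\subset(-\infty,\mz-cg^2)$.}

Let $S$ be thin and let $\Psi\in\Ran\one_S(H)$ be a unit vector orthogonal to $\Omega$. Write $\langle X\rangle=\langle\Psi,X\Psi\rangle$. By \eqref{eq:BV}, \eqref{eq:low} and Proposition \ref{prop:number},
\[
\langle N_++N_-\rangle\le Cg^2,\qquad|\langle H_I\rangle|\le2\|B\Psi\|\,\|V\Psi\|\le C|g| .
\]
Since $\Psi\perp\Omega$, we have $\langle N\rangle\ge1$. Using $\mz N_Z\le H_0=H-gH_I$, we obtain
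\[
\mz\le\mz\langle N\rangle\le\langle H\rangle-g\langle H_I\rangle+\mz\langle N_++N_-\rangle\le\langle H\rangle+cg^2 ,
\]
with $c>0$ independent of $g$, $S$ and $\Psi$. This is impossible if $S\subset(-\infty,\mz-cg^2)$. For such $S$, no nonzero vector of $\Ran\one_S(H)$ is orthogonal to $\Omega$, so this space has dimension at most one.

\medskip
\noindent\textbf{Step 2.} \emph{The ground state, the gap and absolute continuity.}

Choose $g_1\in(0,g_0]$ with $cg_1^2\le\mz-\me$, and let $|g|\le g_1$. Since $E\le0$, the open interval $I:=(-\infty,E+\me)$ is contained in $(-\infty,\mz-cg^2)$. It is thin and contains the point $E$ of the spectrum. By Step 1, $\one_I(H)$ has rank exactly one. Thus $E$ is a simple eigenvalue, and it is the only point of $\spec(H)$ in $I$.

Now let $Z\subset(E,\mz-cg^2)$ be a Borel set of Lebesgue measure zero. The set $\{E\}\cup Z$ is thin, so $\one_{\{E\}}(H)+\one_Z(H)$ has rank at most one by Step 1. Hence $\one_Z(H)=0$, which means that the spectrum in $(E,\mz-cg^2)$ is purely absolutely continuous. If $cg^2<\delta$, this interval contains $[E+\me,E+\mz-\delta]$, because $E\le0$. Theorem \ref{thm:ac} is proved.

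\medskip
\noindent\textbf{Step 3.} \emph{The half-line $[E+\me,\infty)$ lies in the spectrum.}

This is the usual Weyl sequence argument, as in \cite{DG}. Let $\Psi_0$ be a normalized ground state and let $\mu\ge\me$. Choose an orthonormal sequence $(u_n)$ in $\D(\omega)$ with $\|(\omega-\mu)u_n\|\to0$. By Bessel's inequality,
\[
\sum_n\|F_{u_n}\|^2\le\|F\|^2,\qquad\sum_n\|b_+(u_n)\Psi_0\|^2\le\|B\Psi_0\|^2 .
\]
Therefore $\|b_+^*(u_n)\Psi_0\|^2=1-\|b_+(u_n)\Psi_0\|^2\to1$, while \eqref{eq:comm} and \eqref{eq:T} give
\[
(H-E-\mu)\,b_+^*(u_n)\Psi_0=b_+^*\big((\omega-\mu)u_n\big)\Psi_0+gT(F_{u_n})^*\Psi_0\longrightarrow0 .
\]
So $E+\mu\in\spec(H)$. Together with Step 2, this proves Theorem \ref{thm:loc}.
\end{proof}

\appendix

\section{Generalized eigenfunctions of the free Dirac operator}\label{app}

The spherical waves of energy $\pm\omega(p)$, normalized to $\delta_{\gamma\gamma'}\delta(p-p')$, are (see \cite{Rose})
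\begin{equation}\label{eq:waves}
\psi_\pm((p,\gamma),x)=\frac p{\sqrt\pi}
\begin{pmatrix}
c_\pm(p)\,j_\ell(p|x|)\,\Theta(x/|x|)\\[2pt]
c_\mp(p)\,j_{\ell'}(p|x|)\,\Theta'(x/|x|)
\end{pmatrix},
\qquad c_\pm=\Big(1\pm\frac{\me}{\omega}\Big)^{1/2}.
\end{equation}
Here $j_\ell$ is the spherical Bessel function and $\{\ell,\ell'\}=\{|\kappa|-1,|\kappa|\}$. Up to constant phases, $\Theta$ and $\Theta'$ are spinor harmonics. They are unit vectors of $L^2(S^2;\C^2)$ that do not depend on $p$. The same waves are written in \cite{BFG} in terms of confluent hypergeometric functions.

\begin{lem}\label{lem:kernel}
Let $\alpha,l\in\{1,2\}$. Then $F^{(\alpha)}=p_lQ$, where $Q$ and $\partial_{p_l}Q$ belong to $L^2(\Sigma\times\Sigma\times\Sigma_3)$, and $Q$ vanishes at $p_l=0$ and for $p_l>\Lambda$.
\end{lem}

\begin{proof}
The functions $c_+$ and $c_-=p\,(\omega(\omega+\me))^{-1/2}$ are smooth on $[0,\infty)$. For real $z$ we have \cite[(10.54.2)]{NIST}
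\[
j_\ell(z)=\frac{(-i)^\ell}2\int_{-1}^1e^{izy}P_\ell(y)\,\dd y ,
\]
where the Legendre polynomials satisfy $|P_\ell|\le1$ on $[-1,1]$. Hence $|j_\ell|\le1$ and $|j_\ell'|\le1$ for all $\ell$, and $j_\ell(0)=0$ for $\ell\ge1$.

By \eqref{eq:waves}, $p\mapsto p^{-1}\psi_\pm((p,\gamma),\cdot)$ is therefore a $\mathrm{C}^1$ map from $[0,\Lambda]$ to $L^2(\{|x|\le R\};\C^4)$. This map and its derivative are bounded uniformly in $\gamma$, and it vanishes at $p=0$ if $|\kappa|\ge2$. The same holds for $\widetilde\psi_-$.

Now apply the Cauchy--Schwarz inequality in \eqref{eq:h}. We find that $h^{(\alpha)}=p_l\,\sigma$, where $\sigma$ and $\partial_{p_l}\sigma$ are bounded for $p_1,p_2,|k|\le\Lambda$, uniformly in the discrete variables, and $\sigma=0$ at $p_l=0$ if $|\kappa_l|\ge2$. Put $Q=\sigma G^{(\alpha)}$. The support and $L^2$ properties follow from Hypothesis \ref{hyp}(i) and (ii). At $p_l=0$, the factor $\sigma$ vanishes if $|\kappa_l|\ge2$, and the factor $G^{(\alpha)}$ vanishes if $|\kappa_l|=1$, by Hypothesis \ref{hyp}(iii).
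\end{proof}

\end{document}
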